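\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\CKh}{\mathrm{CKh}}
\newcommand{\TKh}{\mathrm{TKh}}
\newcommand{\WRT}{\mathrm{WRT}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hmod}{H\textrm{-}\underline{\mathrm{mod}}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
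\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cone}{Cone}

\title{Categorifying WRT invariants: an obstruction for $p$-complexes\\ and a construction in $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Khovanov homology with a $p$-differential, $p\geq 5$, cannot be extended to a categorification of the Witten--Reshetikhin--Turaev invariant. The obstruction appears for links in $S^1\times S^2$ and comes from the grading of $p$-complexes. With a different grading we construct, at every level, a finite-dimensional homology of links in $S^1\times S^2$ which does categorify this invariant.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The Witten--Reshetikhin--Turaev (WRT) invariant extends the Jones polynomial at a root of unity to links in closed 3-manifolds. It is a long-standing problem to extend Khovanov homology \cite{Kho00} in the same way. To categorify the relation $q^{2p}=1$, Khovanov \cite{Kho16} proposed working with $p$-complexes. In their stable category the homological shift $t$ satisfies $t^2q^{2p}\cong1$.

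Qi, Robert, Sussan and Wagner \cite{QRSW26} have carried out this proposal for the colored Khovanov homology of links in $S^3$. What remains is to assemble the colored theories into a 3-manifold invariant, by a direct sum over colors or by a subtler Kirby color; see \cite[Section 1.3]{QRSW21} for this question. We show that for Khovanov homology this step cannot be taken.

\begin{thmA}
Let $p\geq5$. Let $F$ be an invariant of framed links in $S^1\times S^2$ with values in the stable category of finite-dimensional $p$-complexes. Suppose that $F$ satisfies the skein relations of Khovanov homology and is functorial for annulus cobordisms between parallel circles, in the sense of Definition~\ref{def:type}. Then $F$ vanishes on the $(n,1)$-torus knot for all large $n$. The WRT invariant of this knot at a $2p$th root of unity is nonzero whenever $2p\mid n$, so $F$ does not categorify it.
\end{thmA}

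Theorem A makes no assumption on how $F$ is constructed. For constructions from finitely many colors, the failure is already visible without links.

\begin{thmB}
Let $p\geq3$. Consider a sum, possibly twisted, of finitely many colored slash Khovanov homologies of a surgery link, with $p$-complexes as coefficients (Definition~\ref{def:surgery}). If a nonzero color occurs, this sum takes infinitely many values, even up to shifts, on a family of links which have the same linking matrix and are related by handle slides.
\end{thmB}

The proof of Theorem A uses only one feature of $p$-complexes: $t$ lowers degrees by $p$. We call this number the \emph{slope}. In characteristic zero the argument excludes every slope greater than $3$. Our last result shows that at slope $r/(r-2)$ the obstruction disappears.

\begin{thmC}
Let $r\geq3$. There is an invariant $F_r$ of framed links in $S^1\times S^2$, with values in finite-dimensional graded complex vector spaces, which satisfies Definition~\ref{def:type} with the periodicity
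\[
t^{2r-4}q^{2r}\cong1 .
\]
Its Euler characteristic is a nonzero constant times the WRT invariant at level $r-2$.
\end{thmC}

Here $r$ need not be prime. The periodicity is the relation $\mathsf q^{r-2}\mathsf t^2=1$ of refined Chern--Simons theory \cite{AS}, with $\mathsf q=t^2q^2$ and $\mathsf t=q^2$. It agrees with the periodicity of $r$-complexes only for $r=3$.

The closest earlier construction is Rozansky's homology of links in $S^1\times S^2$ \cite{Roz}, extended by Willis \cite{Wil}. It is usually infinite-dimensional, and it gives the WRT invariant only when the level is large compared with the link. Theorem C holds at a fixed level for all links, and so detects the truncation of the fusion rules. The Kirby color of Hogancamp, Rose and Wedrich \cite{HRW} is invariant under handle slides, but it is infinite and does not categorify the WRT Kirby color.

Theorem C is built on the tangle functors of Cautis and Kamnitzer \cite{CK}, to which we add a potential. Potentials on related varieties appear in the work of Oblomkov and Rozansky \cite{OR}. Loop rotation by roots of unity, which produces the fusion rules below, was used by Riche and Williamson \cite{RW} to prove the linkage principle.

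We do not construct a homology for general 3-manifolds. Theorems A and B do not apply to the $\mathfrak{gl}(-2)$-homologies of \cite{QS,QRSW21}, whose local relations are different.

\section{Background}

\subsection{Slopes and \texorpdfstring{$p$}{p}-complexes}

Fix a field $\Bbbk$ and a real number $\tau$, the \emph{slope}. A \emph{graded space} is a finite-dimensional $\R$-graded vector space, and $q^c$ raises degrees by $c$. Put
\[
t=q^{-\tau},\qquad a=\frac{\tau-1}2,\qquad A=q^a,\qquad\text{so that}\qquad A^{-2}=tq .
\]
A sequence $X\xrightarrow{f}Y\xrightarrow{g}Z$ is a \emph{triangle} if it extends to a long exact sequence $\cdots\to X\to Y\to Z\to tX\to\cdots$. Equivalently, it is exact at $Y$ and $\operatorname{coker}g\cong t\ker f$. For $\tau\neq0$, graded spaces form a direct sum of copies of the bounded derived category of $\Bbbk$, and these are its distinguished triangles.

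Write $\tp X$ and $\bt X$ for the largest and smallest degree of $X$, with $\tp0=-\infty$ and $\bt0=+\infty$. In a triangle,
\begin{equation}\label{eq:tri}
\begin{gathered}
\tp Y\leq\max(\tp X,\tp Z),\qquad \tp Z\leq\max(\tp Y,\tp X-\tau),\\
\tp X\leq\max(\tp Y,\tp Z+\tau).
\end{gathered}
\end{equation}
The same formulas hold for $\bt$, with $\geq$ and $\min$.

Let $H=\Bbbk[\partial]/(\partial^r)$ with $\deg\partial=2$, and let $\Hmod$ be the stable category of finite-dimensional graded $H$-modules, with homological shift $t$. When $r=p=\operatorname{char}\Bbbk$, its objects are the \emph{$p$-complexes}. The indecomposable objects are $q^cU_i$, where $U_i=H/(\partial^{i+1})$ and $0\leq i\leq r-2$. We call $c+i$ the \emph{center} of $q^cU_i$. For $X\in\Hmod$, let $\tp X$ and $\bt X$ be the largest and smallest center of an indecomposable summand. When needed, we adjoin a formal shift $A$ with $A^{-2}=tq$.

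\begin{lem}\label{lem:p}
\begin{enumerate}
\item The inequalities \eqref{eq:tri} and their versions for $\bt$ hold in $\Hmod$ with $\tau=r$.
\item There is a linear functor from $\Hmod$ to graded spaces of slope $r$ which commutes with shifts, preserves triangles, and sends nonzero objects to nonzero spaces.
\item If $r=\operatorname{char}\Bbbk$, then $\tp$ and $\bt$ are additive under tensor products.
\end{enumerate}
\end{lem}

\begin{proof}
The image of a nonzero map $q^cU_i\to q^{c'}U_j$ contains the lowest degree of the source and the highest degree of the target. Hence $c\geq c'$ and $c+2i\geq c'+2j$, so nonzero maps do not raise the center. Therefore $\tp X\leq w$ if and only if $X$ has no nonzero stable map to an indecomposable of center greater than $w$. This condition is closed under extensions, and $\bt$ is treated dually. Computing injective hulls shows that $t$ lowers centers by $r$. This proves (1).

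For (2), send $X$ to $\bigoplus_N\underline{\operatorname{Hom}}(N,X)$, where $N$ runs over the indecomposables and each summand is placed in degree equal to the center of $N$. Part (3) follows from the Clebsch--Gordan rule \cite{KQ}, by which $U_i\otimes U_j$ is stably a nonempty sum of indecomposables of center $i+j$.
\end{proof}

\subsection{Links in \texorpdfstring{$S^1\times S^2$}{S1xS2}}

We draw framed links in $S^1\times S^2$ as blackboard-framed diagrams in an annulus. Each diagram is the closure of an $(n,n)$-tangle, whose strands we number from the outside inwards. Let $\sigma_i$ be the crossing whose $A$-smoothing is the identity tangle. A kink is \emph{positive} if its $A$-smoothing splits off a circle.

Two diagrams give isotopic framed links if and only if they are related by isotopies of the solid torus and by sweeping a strand across the back of $S^2$ (see \cite{HP,Roz}):
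\begin{equation}\label{eq:sweep}
T\sigma_1\cdots\sigma_{n-1}\ \text{with a positive kink}
\quad\longleftrightarrow\quad
T\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}\ \text{with a negative kink}.
\end{equation}
The kinks lie on the moving strand.

Let $V^m$ denote $m$ parallel core circles, and let $V^mD$ be the diagram $D$ surrounded by them. Let $X_n$ be the closure of $\sigma_1\cdots\sigma_{n-1}$, which is the $(n,1)$-torus knot. Mirror diagrams are written $\bar D$.

Fix $r\geq3$ and $\mathsf A\in\C$ such that $\mathsf A^4$ is a primitive $r$th root of unity, and put $\zeta=-\mathsf A^{-2}$. The Kauffman bracket skein module of the annulus is $\C[V]$. The WRT invariant of links in $S^1\times S^2$, normalized to be $1$ on the empty link, is the linear functional
\begin{equation}\label{eq:wrt}
\begin{aligned}
\WRT_r(V^m)&=\#\{\text{walks on }\{0,\dots,r-2\}\text{ from $0$ to $0$ with $m$ steps }\pm1\}\\
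&=\frac2r\sum_{j=1}^{r-1}\sin^2\frac{\pi j}r\Bigl(2\cos\frac{\pi j}r\Bigr)^m ;
\end{aligned}
\end{equation}
see \cite{Lic}. The $SO(3)$-invariant is given by the same formula for even $m$.

\begin{lem}\label{lem:wrt}
If $2r$ divides $n$, then $\WRT_r(X_n)\neq0$.
\end{lem}

\begin{proof}
Put $x_n=\mathsf A^{1-n}X_n\in\C[V]$ for $n\geq1$, and $x_0=1+\zeta^2$. Smoothing the outermost crossing gives $x_{n+1}=Vx_n-x_{n-1}$. At $V=2\cos(\pi j/r)$ with $0<j<r$, every solution of this recursion has period $2r$. So $\WRT_r(x_n)=1+\zeta^2\neq0$ when $2r\mid n$.
\end{proof}

\subsection{Khovanov complexes and twists}

We normalize the Khovanov complex like the Kauffman bracket. If $D_A$ and $D_B$ are the smoothings of $D$ at a crossing, then
\[
\CKh(D)=A\,\Cone\bigl(q\,\CKh(D_B)\xrightarrow{\text{saddle}}\CKh(D_A)\bigr),\qquad A^{-2}=tq .
\]
A circle contributes $q\oplus q^{-1}$, and a positive kink contributes $Aq^{-1}$. In the bigraded homology $\Kh^{i,j}$, the shift $A$ has cohomological degree $\frac12$ and $q$-degree $-\frac12$. These formulas also make sense in Bar-Natan's cobordism category of the annulus \cite{BN}.

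The $p$-differential $\partial_c$ of \cite{QRSW26} acts on this complex as a linear combination of dots. Indeed, the dots on the two thin facets at a seam add up to zero, so the formulas of \cite[Section 2.4]{QRSW26} give $\partial_{1/2}=0$ on foams. Other values of $c$ change this by an inner derivation, and what remains comes from the green dots at the crossings. Green dots slide along the link \cite{QRSW23}, so they amount to a label on each component. These labels change under Reidemeister I moves and in skein triangles.

To make our result independent of such conventions, we fix a finite set $\Lambda\ni0$. A \emph{twist} of a diagram is a labeling of its components by $\Lambda$. A relation between several diagrams holds \emph{up to twists} if every twist of any one of them can be completed by twists of the others so that the relation holds. The reader may take $\Lambda=\{0\}$ on a first reading.

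\section{An obstruction in \texorpdfstring{$S^1\times S^2$}{S1xS2}}

\subsection{Homologies of Khovanov type}

Let $\TL$ be the Temperley--Lieb category over $\Bbbk$, with objects $V^m$ and circle value $2$ or $-2$. Let $\cup\colon V^m\to V^{m+2}$ create the last two strands.

\begin{defn}\label{def:type}
A \emph{homology of Khovanov type} assigns a graded space $F(D)$ to every twisted annular diagram. We require the following, with (K1)--(K3) understood up to twists.
\begin{itemize}
\item[(K1)] $F(D)\cong F(D')$ if $D$ and $D'$ are isotopic framed links in $S^1\times S^2$.
\item[(K2)] A positive kink shifts $F$ by $Aq^{-1}$, and there is a triangle $qF(D)\to F(D\sqcup\bigcirc)\to q^{-1}F(D)$.
\item[(K3)] For every crossing there is a triangle $qF(D_B)\to F(D_A)\to A^{-1}F(D)$.
\item[(K4)] Fix $\lambda\in\Lambda$. For $n\geq1$ put $E(V^m,n)=A^{1-n}F(V^mX_n)$, with label $\lambda$ on $X_n$ and $0$ on the circles. Then $E(-,n)$ extends to a linear functor on $\TL$. There are maps $\pi\colon E(V^{m+1},n)\to E(V^m,n+1)$, natural in $V^m$, such that
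\begin{equation}\label{eq:K4}
E(V^m,n-1)\xrightarrow{\ \pi\circ\cup\ }E(V^{m+1},n)\xrightarrow{\ \pi\ }E(V^m,n+1)
\end{equation}
is a triangle for $n\geq2$. The same holds for the dual theory $F^*(D)=F(\bar D)^*$.
\end{itemize}
The definition applies equally to theories with values in $\Hmod$.
\end{defn}

The axioms are preserved by $F\mapsto F^*$. No naturality is required in (K1). Axiom (K4) is a small part of functoriality under link cobordisms, as the next example shows.

\begin{example}\label{ex:local}
Let $\Phi$ be a linear exact functor on the homotopy category of the annular Bar-Natan category, commuting with $q$, and put $F(D)=\Phi(\CKh(D))$. Then (K2), (K3) and invariance in the solid torus are standard.

For (K4), a flat tangle acts by its product with $S^1$, and $\pi$ is the inclusion of the $A$-smoothing of the outermost crossing of $X_{n+1}$. The $B$-smoothing is $X_{n-1}$ with a positive kink. So the first map of the skein triangle is a Reidemeister I map followed by a saddle. The Reidemeister map is the birth of a circle in the $A$-smoothing of the kink, and the saddle splits this circle into two core circles. The composite is $\pi\circ\cup$. A green dot on the innermost edge of $X_n$ commutes with all these maps.

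In particular, color a $0$-framed meridian of the annulus by any candidate Kirby color, and let $F(D)$ be the slash Khovanov homology of the resulting link in $S^3$. If $F(D)$ is always finite-dimensional, then only the move \eqref{eq:sweep} is in question, and this move is a handle slide.
\end{example}

\begin{thm}\label{thm:main}
Let $F$ be a homology of Khovanov type of slope $\tau$. Suppose that one of the following holds.
\begin{enumerate}
\item $(b-2)(\tau-3)>2$ for an integer $b\geq3$ with $(b-1)!\neq0$ in $\Bbbk$.
\item $\tau\leq0$.
\end{enumerate}
Then $F(X_n)=0$ for all large $n$ and all twists.
\end{thm}

\begin{cor}\label{cor:main}
Let $r\geq4$, $\operatorname{char}\Bbbk\neq2,3$ and $H=\Bbbk[\partial]/(\partial^r)$. No homology of Khovanov type with values in $\Hmod$ has Euler characteristic $\WRT_r$, even up to a nonzero factor depending on the link. The same is true if $\partial$ has degree $-2$.
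\end{cor}

\begin{proof}
By Lemma~\ref{lem:p}(2) we obtain a theory of slope $r$, or of slope $-r$ if $\deg\partial=-2$. Apply Theorem~\ref{thm:main} with $b=5$, and compare with Lemma~\ref{lem:wrt}.
\end{proof}

This argument with $r=p$ proves Theorem A. The rest of the section proves Theorem~\ref{thm:main}. We will show that the isotopic knots $X_n$ and $\bar X_n$ have homology in disjoint ranges of degrees.

\subsection{Degrees of parallel circles}

This subsection uses only (K1)--(K3). We allow all twists, and $\tp$ denotes the maximum over them. Put $\bar E(V^m,n)=A^{n-1}F(V^m\bar X_n)$ for $n\geq1$, and
\[
E(V^m,0)=qF(V^m\sqcup\bigcirc),\qquad \bar E(V^m,0)=q^{-1}F(V^m\sqcup\bigcirc).
\]
Smoothing the outermost crossing gives, for $n\geq1$, triangles
\begin{equation}\label{eq:rec}
\begin{gathered}
E(V^m,n-1)\to E(V^{m+1},n)\to E(V^m,n+1),\\
\bar E(V^m,n+1)\to\bar E(V^{m+1},n)\to\bar E(V^m,n-1).
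\end{gathered}
\end{equation}
The move \eqref{eq:sweep} with $T=1$ gives
\begin{equation}\label{eq:flip}
q^{na-1}E(V^0,n)\cong q^{1-na}\bar E(V^0,n).
\end{equation}

Let $v_m$, $e(m,n)$ and $\bar e(m,n)$ be the top degrees of $F(V^m)$, $E(V^m,n)$ and $\bar E(V^m,n)$. Then $e(m,1)=\bar e(m,1)=v_{m+1}$, while $e(m,0)\leq v_m+2$ and $\bar e(m,0)\leq v_m$. Induction on $n$, using \eqref{eq:tri} and \eqref{eq:rec}, gives
\begin{equation}\label{eq:crude}
e(m,n)\leq2+\max_{0\leq j\leq n/2}(v_{m+n-2j}-j\tau),\qquad
\bar e(m,n)\leq\max_{0\leq j\leq n/2}(v_{m+n-2j}+j\tau).
\end{equation}
We may also bound the middle terms of \eqref{eq:rec} by the outer ones. Starting from $v_n=e(n-1,1)$, we get for $n\geq2$
\begin{equation}\label{eq:middle}
v_n\leq\max\Bigl(e(0,n),\ \max_{m+l=n-2}e(m,l)\Bigr),\qquad\text{and the same with }\bar e .
\end{equation}

\begin{lem}\label{lem:growth}
There is a constant $C$ such that, for all $m$, we have $v_m\leq C+m$ if $\tau\geq3$, and $v_m\leq C$ if $\tau\leq0$.
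\end{lem}

\begin{proof}
Choose $C$ so that the bound holds for $m=0,1$. Let $n\geq2$ and assume the bound for $m<n$. By \eqref{eq:flip},
\[
e(0,n)=\bar e(0,n)-n(\tau-1)+2 .
\]

Let $\tau\geq3$. By \eqref{eq:crude}, $e(m,l)\leq C+n$ for $m+l=n-2$, and $\bar e(0,n)\leq\max(v_n,C+n\tau/2)$. Hence $e(0,n)\leq\max(v_n-2,C+n)$. Now \eqref{eq:middle} gives $v_n\leq\max(v_n-2,C+n)$. Since $F$ is finite-dimensional and $\Lambda$ is finite, $v_n<\infty$, so $v_n\leq C+n$.

Let $\tau\leq0$. By \eqref{eq:crude}, $\bar e(m,l)\leq C$ for $m+l=n-2$, and $e(0,n)\leq2+\max(v_n,C-n\tau/2)$. Hence $\bar e(0,n)\leq\max(v_n-2,C)$, and \eqref{eq:middle} for $\bar e$ gives $v_n\leq C$.
\end{proof}

\subsection{Torus knots}

The bounds \eqref{eq:crude} lose one homological shift for every two strands. With (K4) we lose only one for every $b$ strands. Suppose $(b-1)!\neq0$, and let $P_j$ be the image of the Jones--Wenzl idempotent $p_j$ for $j\leq b-1$. The functors $E(-,n)$ of (K4) extend to these objects. The next lemma reflects the fact that the rational annular Khovanov homology of $X_n$ lies in two adjacent degrees \cite{GLW}.

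\begin{lem}\label{lem:mesh}
For $n\geq2$ and $1\leq j\leq b-1$ there is a triangle
\[
E(V^mP_{j-1},n-1)\longrightarrow E(V^mP_j,n)\longrightarrow E(V^m,n+j).
\]
\end{lem}

\begin{proof}
First, \eqref{eq:K4} remains a triangle when $V^m$ is replaced by $V^mP_j$. Exactness in the middle passes to summands. The other condition is an equality of graded dimensions, which is additive in the object. It holds because the class of $V^mP_j$ in the split Grothendieck group is an integer combination of powers of $V$.

Let $u_{j,n}=p_j\circ\pi\circ\cup\colon E(V^mP_{j-1},n-1)\to E(V^mP_j,n)$. For $1\leq j\leq b-2$ we have $P_jV\cong P_{j+1}\oplus P_{j-1}$, where the second summand is embedded by $(p_j\otimes1)\circ\cup$. So we obtain a triangle
\[
E(V^mP_j,n-1)\longrightarrow E(V^mP_{j+1},n)\oplus E(V^mP_{j-1},n)\longrightarrow E(V^mP_j,n+1).
\]
The first component of the first map is $u_{j+1,n}$. By naturality of $\pi$, the second component of the second map is $\pi\circ(p_j\otimes1)\circ\cup=u_{j,n+1}$.

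Apply the octahedral axiom to the inclusion of the second summand followed by the second map. It gives $\Cone(u_{j+1,n})\cong\Cone(u_{j,n+1})$. Since $\Cone(u_{1,n})\cong E(V^m,n+1)$, the lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), so that $\tau>3$, and put $\kappa=1+(\tau-2)/b$. The hypothesis says exactly that $a>\kappa$. We claim that there is a constant $C'$ with
\begin{equation}\label{eq:claim}
\bt E(V^m,n)\geq-C'-m-\kappa n
\end{equation}
for all $m\geq0$, $n\geq1$ and $\lambda\in\Lambda$.

Applying \eqref{eq:crude} and Lemma~\ref{lem:growth} to $F^*$ gives $\bt E(V^m,n)\geq-C-m-n\tau/2$. So we can choose $C'$ such that \eqref{eq:claim} holds for $n\leq b$. For $n>b$ we use Lemma~\ref{lem:mesh} with $j=b-1$, and the fact that $P_j$ is a summand of $V^j$:
\[
\bt E(V^m,n)\geq\min\bigl(\bt E(V^{m+b-1},n-b+1),\ \bt E(V^{m+b-2},n-b)-\tau\bigr).
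\]
By induction, the first entry satisfies the bound \eqref{eq:claim} because $\kappa\geq1$. The second does because $\kappa b=b-2+\tau$. This proves the claim.

The left side of \eqref{eq:flip} therefore lies in degrees at least $(a-\kappa)n-C'-1$. The same argument for $F^*$ puts the right side in degrees at most $-(a-\kappa)n+C''$. For large $n$ both sides must vanish.

Assume (2). By \eqref{eq:crude} and Lemma~\ref{lem:growth}, the left side of \eqref{eq:flip} lies in degrees at most
\[
(na-1)+2+C-n\tau/2=C+1-n/2 .
\]
Dually, the right side lies in degrees at least $n/2-C''$. Again both vanish for large $n$.
\end{proof}

\section{Surgery formulas}

In this section $r=p=\operatorname{char}\Bbbk$ is an odd prime, so $a=(p-1)/2\geq1$. Let $\TKh^{i,j}(L_{\mathbf n})$ be the tilting colored Khovanov homology of \cite{QRSW26}, in our normalization. It is a summand of the homology of the cable $L^{\mathbf n}$. The complement is a sum of summands of the homologies of smaller cables.

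Fix finite-dimensional $p$-complexes $M_0,\dots,M_s$. For a coloring $\mathbf n$ of $L$ by $\{0,\dots,s\}$, put $M_{\mathbf n}=\bigotimes_iM_{n_i}$. To imitate the WRT surgery formula, one takes $M_n$ of Euler characteristic $[n+1]$.

\begin{defn}\label{def:surgery}
A \emph{surgery formula} with coefficients $M_0,\dots,M_s$ assigns to each framed link $L\subset S^3$ an object $Z(L)\in\Hmod$ of the following form. It has a finite decreasing filtration indexed by $j$, whose $j$th subquotient is an iterated extension of the objects
\begin{equation}\label{eq:piece}
t^{-i}q^jM_{\mathbf n}\otimes\TKh^{i,j}(L_{\mathbf n}),
\end{equation}
one for each $i$ and $\mathbf n$.
\end{defn}

The direct sum $\bigoplus_{\mathbf n}M_{\mathbf n}\otimes\TKh^{\partial_c}_/(L_{\mathbf n})$ is an example, because $\partial_c$ raises $j$. So is any twisted version of this sum by green dots or dotted annulus cobordisms, since these do not lower $j$. Theorem B is the following statement.

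\begin{thm}\label{thm:surgery}
Suppose $s\geq1$ and $M_s\neq0$ in $\Hmod$. There are framed links $L_1,L_2,\dots$, related by handle slides and with equal linking matrices, such that
\[
\tp Z(L_l)-\bt Z(L_l)\geq4l .
\]
\end{thm}

We need two standard bounds (see \cite{CKS,Lic}), whose proofs we recall.

\begin{lem}\label{lem:adequate}
Let $D$ be a planar diagram with $c$ crossings, whose all-$A$ state has $\sigma$ circles.
\begin{enumerate}
\item $\Kh^{i,j}(D)=0$ for $j<-c/2-\sigma$. If $D$ is adequate, the homology in degree $j=-c/2-\sigma$ is one-dimensional and has $i=c/2$.
\item If $D$ is connected and $\Kh^{i,j}(D)\neq0$, then $pi+j\leq ac-\sigma+2$.
\end{enumerate}
\end{lem}

\begin{proof}
A state with $k$ $B$-smoothings and $\sigma'$ circles has $i=c/2-k$ and $j\geq-c/2+k-\sigma'$. We always have $\sigma'\leq\sigma+k$, and the inequality is strict for $k>0$ if $D$ is adequate. This proves (1).

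Since $i\leq c/2$, for (2) it suffices to show that $2i+j\leq c/2-\sigma+2$. If all crossings are nugatory, $D$ is an unknot with kinks and the bound is immediate. Otherwise some crossing has two connected smoothings. Their all-$A$ states have $\sigma$ and at least $\sigma-1$ circles. The shifts $A^{\pm1}$ change $2i+j$ by $\pm\frac12$, so the bound follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
Choose $C\geq0$ with $\tp M_n\leq\tp M_s+C$ and $\bt M_n\geq\bt M_s-C$ for all $n$. Fix an integer $N\geq C+3$.

Let $K$ be the connected sum of $l$ standard figure-eight diagrams, and add a meridian meeting $K$ in two crossings. Both components have framing $0$. Let $L_l$ consist of $N$ parallel copies of each. The extra copies slide off to form an unlink, and slides over the meridian unknot $K$. So all the $L_l$ are related by handle slides. Their linking matrices are equal.

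For a coloring $\mathbf n$, let $u$ and $v$ be the sums of the colors on the copies of $K$ and of the meridian. The cable has $c(u,v)=4lu^2+2uv$ crossings. Both of its extreme states have $\sigma(u,v)=(2l+1)u+v$ circles. Write $c$ and $\sigma$ for these numbers when all colors equal $s$. In that case the diagram is a parallel of an adequate diagram, hence adequate.

By Lemma~\ref{lem:adequate}(1), the smallest value of $j$ occurs only when all colors equal $s$. The corresponding piece \eqref{eq:piece} is the last quotient $Q$ of the filtration, and
\[
w:=\tp Q=ac-\sigma+2N\tp M_s .
\]

We claim that every piece \eqref{eq:piece} has top at most $w+2$. Put $d_1=Ns-u$ and $d=2Ns-u-v$. Then
\[
c-c(u,v)\geq N(4ld_1+d),\qquad \sigma-\sigma(u,v)=2ld_1+d,\qquad \tp M_{\mathbf n}\leq2N\tp M_s+Cd .
\]
Moreover $pi+j\leq ac(u,v)-\sigma(u,v)+2+2d$. For $u>0$ this follows from Lemma~\ref{lem:adequate}(2). For $u=0$ it holds because the cable consists of $v\leq d$ disjoint circles. The top of the piece is therefore at most
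\[
w+2-N(4ld_1+d)+2ld_1+(C+3)d\leq w+2 .
\]

So there is a triangle $Z'\to Z(L_l)\to Q$ with $\tp Z'\leq w+2$. By \eqref{eq:tri}, $w\leq\max(\tp Z(L_l),w+2-p)$. As $p>2$, we get $\tp Z(L_l)\geq w$.

The mirror argument, applied to the subobject with the largest $j$, gives $\bt Z(L_l)\leq-ac+\sigma+2N\bt M_s$. The difference is at least $2(c-\sigma)\geq4l$.
\end{proof}

\section{Link homology in \texorpdfstring{$S^1\times S^2$}{S1xS2} at a root of unity}

We now work over $\C$. Fix $r\geq3$, $\mathsf A$ and $\zeta$ as in Section 2.2, and put $k=r-2$ and $\tau=r/k$.

Our spaces will be graded by the group $\R\times\C^\times$. The shifts $q$, $t$ and $A$ have degrees $(1,\zeta)$, $(-\tau,-1)$ and $(1/k,\mathsf A)$. The Euler characteristic $\chi$ is the sum of the second coordinates of the degrees of a homogeneous basis. Forgetting the second coordinate gives graded spaces of slope $\tau$. Theorem C is the following statement.

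\begin{thm}\label{thm:construction}
There is a homology of Khovanov type $F_r$ with this grading and with $\Lambda=\{0\}$ such that, for every framed link $L\subset S^1\times S^2$,
\[
\chi(F_r(L))=c_r\,\WRT_r(L),\qquad c_r=\frac{r^2}{(1-\zeta^2)(1-\zeta^{-2})}.
\]
\end{thm}

\subsection{Tangle functors}

Let $L_0=\C[[y]]^2$, with basis $e_1,e_2$. Let $Y_n$ be the variety of chains of lattices $L_0\subset L_1\subset\dots\subset L_n$ in $\C((y))^2$ with one-dimensional quotients. It is an iterated $\mathbb P^1$-bundle, with line bundles $\cE_i=L_i/L_{i-1}$. The group $SL_2\times\C^\times$ acts, where $z\in\C^\times$ scales $y$ by $z^2$. Write $\{1\}$ for the twist by the character $\theta(z)=z^{-1}$, and put $t=[1]$ and $q=[-1]\{1\}$.

The divisor $Y_n^i=\{yL_{i+1}=L_{i-1}\}$ is a $\mathbb P^1$-bundle over $Y_{n-2}$, through the map to $(L_1,\dots,L_{i-1},yL_{i+2},\dots,yL_n)$. Let $Z_n^i\subset Y_n\times Y_n$ consist of pairs of chains which agree except possibly at $L_i$. It has two components, one of which is the diagonal.

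\begin{thm}[{Cautis--Kamnitzer \cite[Sections 4 and 5]{CK}}]\label{thm:CK}
There are cup functors $G_i$ and cap functors $C_i$, whose Fourier--Mukai kernels are tautological line bundles on $Y_n^i$, with the following properties.
\begin{enumerate}
\item The adjoints of $G_i$ are $G_i^R\cong qC_i$ and $G_i^L\cong q^{-1}C_i$. There is a triangle $q^{-1}\Id\to C_iG_i\to q\Id$.
\item The functor $\rho_i=\Cone(G_iG_i^R\to\Id)$ is invertible, and $\rho_i^{-1}$ is the fiber of $\Id\to G_iG_i^L$. The kernel of $\rho_i^{-1}$ is $\cO_{Z_n^i}$, and $\rho_i\cong\cE_i\,\rho_i^{-1}\,\cE_{i+1}^{-1}\{2\}$, where line bundles act by tensor product.
\item Put $\sigma_i=A\rho_i$, with $A$ a formal shift satisfying $A^{-2}=tq$. The kernels of $G_i$, $C_i$ and $\sigma_i^{\pm1}$ satisfy the relations of framed tangles up to $\C^\times$-equivariant isomorphism. A positive kink acts by $Aq^{-1}$.
\end{enumerate}
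\end{thm}

The statement in \cite{CK} is for oriented tangles, and its crossings differ from ours by shifts.

\subsection{The potential}

Let $n=2m$. Let $Y_n^\circ\subset Y_n$ be the open set on which $y^mL_n$ is complementary to $y^{-1}\C[y^{-1}]^2$. There we have $y^mL_n=gL_0$ for a unique matrix
\[
g=(g_{ij})\in SL_2(\C[y^{-1}]),\qquad g(\infty)=1 .
\]
The coefficients of $g$ are regular functions on $Y_n^\circ$. The correspondences $Y_n^i$ and $Z_n^i$ preserve the lattice $y^mL_n$. So the tangle functors restrict to the $Y_n^\circ$ and commute with these functions.

Define the \emph{potential}
\[
W=\Res_{y=0}\tr(\gamma g)=\Res_{y=0}\,(g_{12}+y^kg_{21}),\qquad \gamma=\begin{pmatrix}0&y^k\\1&0\end{pmatrix}.
\]
Let $f_1,\dots,f_{2k}$ be the coefficients of $y^{-1},\dots,y^{-k}$ in $g_{21}$ and in $g_{22}$. Put
\[
S_n=\{dW=0,\ f_1=\dots=f_{2k}=0\}\subset Y_n^\circ .
\]

\begin{lem}\label{lem:crit}
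At every point of $S_n$ we have $g=1$, and $\gamma L_i\subset L_i$ for all $i$. In particular, $S_n$ is projective.
\end{lem}

\begin{proof}
Write $X=X_++X_-$ for the regular and polar parts of a matrix of Laurent series. Let $\mathfrak{sl}(L_i)$ be the space of traceless $\C[[y]]$-linear endomorphisms of $L_i$.

For $\xi\in\mathfrak{sl}(L_i)$, moving $L_{i+1},\dots,L_n$ by $1+\varepsilon\xi$ defines a tangent vector to $Y_n$. The corresponding variation of $g$ is $g\,(g^{-1}\xi g)_-$. Hence
\[
0=\Res\tr\bigl(\gamma g\,(g^{-1}\xi g)_-\bigr)=\Res\tr\bigl((\gamma g)_+\,g^{-1}\xi g\bigr).
\]
The equations $f_j=0$ say that $(\gamma g)_+=\gamma$. Thus $g\gamma g^{-1}$ is orthogonal to $\mathfrak{sl}(L_i)$ under the residue pairing. This space is its own orthogonal complement in $\mathfrak{sl}_2(\C((y)))$, so $g\gamma g^{-1}\in\mathfrak{sl}(L_i)$ for every $i$.

It remains to show that $g=1$. The entries $g_{21}$ and $g_{22}-1$ lie in $y^{-k-1}\C[y^{-1}]$. So does $g_{11}-1$, because $\det g=1$. Therefore
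\[
g\gamma-\gamma g=\begin{pmatrix}g_{12}-y^kg_{21}&y^k(g_{11}-g_{22})\\ g_{22}-g_{11}&y^kg_{21}-g_{12}\end{pmatrix}
\]
involves only negative powers of $y$, and so does $g\gamma g^{-1}-\gamma$. The latter matrix preserves $L_0$, so it is zero.

Hence $g_{11}=g_{22}$ and $g_{12}=y^kg_{21}$. Writing $y=x^2$, we get
\[
(g_{22}+x^kg_{21})(g_{22}-x^kg_{21})=\det g=1 .
\]
Both factors are polynomials in $x^{-1}$ with constant term $1$. So both equal $1$, and $g=1$.
\end{proof}

We next fix the grading. Let $\alpha$ be the character by which the diagonal torus of $SL_2$ acts on the coefficients of $g_{12}$. As functions on $Y_n^\circ$, the coefficients of $y^{-j}$ in $g_{12}$, $g_{22}$ and $g_{21}$ have characters
\[
\alpha\theta^{-2j},\qquad\theta^{-2j},\qquad\alpha^{-1}\theta^{-2j}.
\]
Let $\Gamma$ be the subgroup of the diagonal torus of $SL_2\times\C^\times$ defined by $\alpha^2\theta^{2k}=1$. Then $W$ is an eigenfunction of $\Gamma$ with character $\alpha\theta^{-2}$.

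Choose $s\in\Gamma$ with $\alpha(s)=\zeta^2$ and $\theta(s)=-\zeta$. It has finite order and fixes $W$. Let $\nu$ be the homomorphism from the characters of $\Gamma$ to $\R$ with $\nu(\alpha)=2$ and $\nu(\theta)=-2/k$. To a vector of cohomological degree $i$ and character $\psi$ we assign the degree
\begin{equation}\label{eq:degree}
\bigl(\tau i+\nu(\psi),\ (-1)^i\psi(s)\bigr)\in\R\times\C^\times .
\end{equation}
The functors $t=[1]$ and $q=[-1]\{1\}$ then have the degrees fixed at the start of this section, and $W$ has degree $(2\tau,1)$.

\subsection{The homology}

Let $R=\C[W,f_1,\dots,f_{2k}]$ be a polynomial ring, mapping to the functions on each $Y_n^\circ$. We use the $\Gamma$-equivariant derived $\infty$-categories of quasi-coherent sheaves on the $Y_n^\circ$. By \cite{BFN}, $R$-linear functors between them are given by kernels on derived fiber products over $\operatorname{Spec}R$.

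\begin{lem}\label{lem:lift}
Theorem~\ref{thm:CK} holds for $R$-linear $\Gamma$-equivariant functors on the varieties $Y_n^\circ$.
\end{lem}

\begin{proof}
Forgetting $R$-linearity means pushing a kernel forward along a closed embedding. This functor is $t$-exact and conservative, and it is fully faithful on sheaves. So it suffices to rewrite each isomorphism as an equivariant isomorphism of sheaves.

The isomorphisms in (1) and (2) are of this form, up to shifts. The triangle in (1) is a truncation triangle, and those in (2) come from the $R$-linear adjunctions. In each relation of (3), use invertibility to move all crossings to one side. The other side is then the identity, a cup, a cap, or a composite of two distant cups or caps. Its kernel is a line bundle on a smooth connected projective variety.

In every case the sheaf has only scalar endomorphisms. So the isomorphism is unique up to a scalar, and it is $SL_2$-equivariant because $SL_2$ has no nontrivial characters. Now restrict to $\Gamma$ and to the open sets.
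\end{proof}

For an $R$-linear endofunctor $T$ with bounded coherent kernel $K$, let
\[
\Tr(T)=R\Gamma(Y_n^\circ,\Delta^*K)
\]
be its categorical trace, where $\Delta$ is the diagonal of $Y_n^\circ\times Y_n^\circ$. We recall the standard properties of traces \cite[Sections 2 and 3]{HSS}. The trace is exact in $T$, and $\Tr(T_1T_2)\cong\Tr(T_2T_1)$. A functor $D$ with a continuous right adjoint, together with a map $\beta\colon DT\to T'D$, induces
\begin{equation}\label{eq:trace}
\Tr(D,\beta)\colon\ \Tr(T)\to\Tr(D^RDT)\to\Tr(D^RT'D)\cong\Tr(DD^RT')\to\Tr(T').
\end{equation}
These maps respect composition, depend only on the isomorphism class of $(D,\beta)$, and are additive in cofiber sequences of such pairs.

The trace is a symmetric monoidal functor. So for $R$-linear data, all these objects and maps are linear over the Hochschild homology algebra of $R$. This algebra contains $R[\epsilon]$, where $\epsilon=dW$ has cohomological degree $-1$ and $\epsilon^2=0$. Geometrically, $\epsilon$ acts on $\Delta^*K$ because $K$ is a complex on the derived zero locus of $W\otimes1-1\otimes W$, and this locus meets the diagonal in $Y_n^\circ\times\operatorname{Spec}\C[\epsilon]$.

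The \emph{folding} of a bounded dg module over $\C[\epsilon]$ is the cohomology of $d+\epsilon$. Both $d$ and $\epsilon$ have degree $(\tau,-1)$, so the folding is graded by \eqref{eq:degree}. A finite spectral sequence leads from the ordinary cohomology to the folding. So folding is defined on the bounded derived category. It preserves triangles and kills perfect modules.

\begin{defn}
Let $D$ be the closure of an $(n,n)$-tangle with functor $T$. For even $n$, let $F_r(D)=F_r(T)$ be the folding of
\[
\Tr(T)\otimes^{L}_{\C[f_1,\dots,f_{2k}]}\C ,
\]
shifted by the formal power of $A$ occurring in $T$. For odd $n$, put $F_r(D)=0$.
\end{defn}

By Lemma~\ref{lem:lift} and cyclicity of the trace, $F_r$ is an invariant of framed links in the solid torus and satisfies (K2) and (K3).

Let $\mathrm{Kos}$ be the Koszul complex of $f_1,\dots,f_{2k}$ on $Y_n^\circ$. Let $\cH(T)$ be the folding of $\Delta^*K\otimes\mathrm{Kos}$. It is a $\mathbb Z/2$-graded $s$-equivariant coherent sheaf. A finite $\Gamma$-stable affine cover gives a spectral sequence
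\begin{equation}\label{eq:ss}
H^*(Y_n^\circ,\cH(T))\Longrightarrow F_r(T).
\end{equation}

\begin{lem}\label{lem:support}
The sheaf $\cH(T)$ is supported on $S_n$. Hence $F_r(T)$ is finite-dimensional.
\end{lem}

\begin{proof}
Where some $f_j$ is nonzero, $\mathrm{Kos}$ is contractible. Near a point of the diagonal where $dW\neq0$, the zero locus of $W\otimes1-1\otimes W$ is smooth, so $K$ is perfect on it. There $\Delta^*K$ is perfect over $\cO[\epsilon]$, and its folding vanishes. The last claim follows from \eqref{eq:ss} and Lemma~\ref{lem:crit}.
\end{proof}

\subsection{Euler characteristic}

\begin{lem}\label{lem:fixed}
The fixed points of $s$ in $S_n$ are isolated fixed points of $s$ in $Y_n$. They are in bijection with the $n$-step walks counted in \eqref{eq:wrt}.
\end{lem}

\begin{proof}
Let $L(u,v)$ be the lattice spanned by $y^{-u}e_1$ and $y^{-v}e_2$. It is $\gamma$-stable exactly when $0\leq v-u\leq k$. The two eigenvalues of $s$ on $y^{-1}L(u,v)/L(u,v)$ have ratio $\zeta^{2(v-u+1)}$. In the $\gamma$-stable range $1\leq v-u+1\leq r-1$, so this ratio is not $1$. The only $s$-stable lattices which can follow $L(u,v)$ in a chain are then $L(u+1,v)$ and $L(u,v+1)$.

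By Lemma~\ref{lem:crit} and induction, a fixed point in $S_n$ is a chain of lattices $L(u,v)$ along which $v-u$ walks on $\{0,\dots,k\}$. It ends at $v-u=0$ because $g=1$.

At any such chain, the eigenvalues of $s$ on the tangent space of $Y_n$ are the ratios above or their inverses. None equals $1$, so the fixed point is isolated and the invariant covector $dW$ vanishes there. As $g=1$, the chain lies in $S_n$.
\end{proof}

\begin{lem}\label{lem:euler}
For every annular diagram $D$ we have $\chi(F_r(D))=c_r\WRT_r(D)$.
\end{lem}

\begin{proof}
By (K2) and (K3), the left side satisfies the Kauffman relations. So we may take $D=V^n$ with $n$ even, that is, $T=\Id$.

By \eqref{eq:ss}, $\chi(F_r(V^n))$ is the supertrace of $s$ on the cohomology of $\cH(\Id)$. Extend this sheaf by zero to $Y_n$. By Lemma~\ref{lem:fixed} and the Lefschetz formula for coherent sheaves \cite{BFQ}, the supertrace equals
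\[
\sum_{P\in S_n^s}\frac{\operatorname{str}\bigl(s\mid Li_P^*\cH(\Id)\bigr)}{\det(1-s\mid T_P^*Y_n)} .
\]
In the $s$-equivariant Grothendieck group of $Y_n^\circ$, the class of $\cH(\Id)$ equals that of $\Delta^*\cO_\Delta\otimes\mathrm{Kos}$. The factor $\Delta^*\cO_\Delta$ contributes exactly the denominator. The factor $\mathrm{Kos}$ contributes
\[
\prod_{j=1}^{k}(1-\zeta^{-2j})(1-\zeta^{-2j-2})=c_r .
\]
So the sum is $c_r$ times the number of walks.
\end{proof}

\subsection{Invariance}

\begin{lem}\label{lem:K1}
The homology $F_r$ is invariant under the move \eqref{eq:sweep}, and so satisfies (K1).
\end{lem}

\begin{proof}
Let $n=2m$. By Theorem~\ref{thm:CK}(2), up to a shift,
\[
\sigma_1\cdots\sigma_{n-1}\cong\cE_1\,\sigma_1^{-1}\cdots\sigma_{n-1}^{-1}\,\cE_n^{-1}.
\]
The operator $\gamma$ has a unique stable line in $L_0/yL_0$, spanned by $e_2$. So by Lemma~\ref{lem:crit}, on $S_n$ we have $L_1=L(0,1)$, $L_{n-1}=L(m-1,m)$ and $L_n=L(m,m)$.

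The coefficient of $y^{-1}e_2$ defines a map $\cE_1\to\cO$, and the vector $y^{-m}ge_1$ defines a map $\cE_n^{-1}\to\cO$. Both are homogeneous for $\Gamma$, and both are isomorphisms near $S_n$. By Lemma~\ref{lem:support} and \eqref{eq:ss}, either line bundle can be deleted from the end of a word, changing $F_r$ only by a fixed shift. Using cyclicity, we conclude that the two sides of \eqref{eq:sweep} have isomorphic homology up to a shift $u_n\in\R\times\C^\times$ which does not depend on $T$.

To find $u_n$, let $T$ consist of $m$ adjacent caps followed by $m$ adjacent cups. The moving strand crosses the other leg of its cup, which cancels the kink. Its other crossings cancel in pairs. Both sides of \eqref{eq:sweep} thus reduce, inside the solid torus, to the same crossingless unlink. By Lemma~\ref{lem:euler}, the homology of this unlink has nonzero Euler characteristic. A finite-dimensional space with nonzero Euler characteristic is not isomorphic to a nontrivial shift of itself. So $u_n$ is trivial.
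\end{proof}

\subsection{Functoriality for annulus cobordisms}

\begin{lem}\label{lem:K4}
The homology $F_r$ satisfies (K4), with circle value $-2$.
\end{lem}

\begin{proof}
We have $E(V^m,n)=F_r(\rho_{m+1}\cdots\rho_{m+n-1})$. Let $\pi_i\colon\Id\to\rho_i$ be the canonical map, and let $\pi$ be induced by $\pi_{m+1}$. On kernels, $\pi_i$ is the inclusion of the sections supported on the diagonal component of $Z^i_n$.

\emph{Cups and caps.} Let $D$ be a cup or cap to the left of a crossing and disjoint from it. There is an isomorphism of sheaves $\beta\colon D\rho_i\to\rho_{i'}D$, where $i'=i\pm2$. Both $D\pi_i$ and $\pi_{i'}D$ identify the kernel of $D$ with the sections supported on the component where the crossing does not move its lattice. So we can rescale $\beta$ to satisfy
\begin{equation}\label{eq:normal}
\beta\circ D\pi_i=\pi_{i'}D .
\end{equation}
Composing these isomorphisms and applying \eqref{eq:trace}, we obtain an action of cups and caps on $E(-,n)$. By \eqref{eq:normal} it commutes with $\pi$.

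\emph{Temperley--Lieb relations.} If $D$ is a zigzag or a composite of two distant cups or caps, the kernel of $D\rho_i$ on the projective varieties has only scalar endomorphisms. Then \eqref{eq:normal} determines $\beta$. So the isomorphisms of Theorem~\ref{thm:CK}(3) are isomorphisms of pairs $(D,\beta)$, and the isotopy relations of $\TL$ hold.

For a circle, the triangle $q^{-1}\Id\to D\to q\Id$ is a truncation triangle, and it remains one after composing with $\rho_i$. So it is compatible with $\beta$. On each outer term $\beta$ acts by a scalar, which is $1$ by \eqref{eq:normal}. This compatibility passes to products of the $\rho_i$. The shifts $q^{\pm1}$ are odd, so by additivity the circle acts by $-2$.

\emph{The triangle.} Let $G=G_{m+1}$. Let $T$ and $T'$ be the words which define $E(V^m,n-1)$ and $E(V^{m+1},n)$, so that $T'G\cong\rho_{m+2}GT$. Then $\pi\circ\cup$ is the map \eqref{eq:trace} for $G$ and $\pi_{m+2}GT\colon GT\to T'G$.

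Consider the map $\Id\to G^R\rho_{m+2}G$ adjoint to $\pi_{m+2}G$. It is nonzero, because $\pi_{m+2}G$ is an isomorphism at the generic point of the support of the kernel of $G$. Its target is isomorphic to $\Id$ by the kink relation. On the projective varieties it is therefore a nonzero scalar, hence an isomorphism.

So the first two arrows of \eqref{eq:trace} compose to an isomorphism. This identifies $\pi\circ\cup$ with the map $\Tr(GG^RT')\to\Tr(T')$ induced by the counit. Its cone is $\Tr(\rho_{m+1}T')$, and the map to the cone is $\pi$. Folding gives \eqref{eq:K4}.

\emph{The dual theory.} Use instead the maps $\rho_i^{-1}\to\Id$, which restrict $\cO_{Z_n^i}$ to the diagonal, and normalize the isomorphisms $\beta$ by compatibility with them. The Temperley--Lieb relations follow as before. For $C=C_{m+1}$, the map $C\rho_{m+2}^{-1}C^R\to\Id$ is an isomorphism by the same argument. Hence the map $\bar E(V^{m+1},n)\to\bar E(V^m,n-1)$ is identified with the one induced by the unit $\Id\to C^RC$. The fiber of this unit is $\rho_{m+1}^{-1}\to\Id$, which gives the required triangle.
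\end{proof}

Lemmas~\ref{lem:support}, \ref{lem:euler}, \ref{lem:K1} and~\ref{lem:K4} prove Theorem~\ref{thm:construction}.

\subsection{Examples}

\begin{example}
The variety $Y_0^\circ$ is a point, so $F_r(\emptyset)$ is an exterior algebra on $2k$ generators.

For a link $L$ in a ball we may take $n=0$. The cohomology of its kernel is Khovanov homology \cite{CK}, and $\Gamma$ acts on it through powers of $\theta$. So there is a spectral sequence from $\Kh(L;\C)\otimes F_r(\emptyset)$ to $F_r(L)$, whose differentials act on the first factor. The $j$th differential has the character of $W^j$. This is a power of $\theta$ only for even $j$, when it equals $\theta^{-jr}$. Consequently
\[
F_r(L)\cong\Kh(L;\C)\otimes F_r(\emptyset)
\]
whenever the $q$-degrees of $\Kh(L;\C)$ lie in an interval of length less than $2r$.
\end{example}

\begin{example}
By Lemma~\ref{lem:wrt}, $F_r(X_n)\neq0$ whenever $2r\mid n$. The theory $F_3$ has slope $3$. In characteristic zero, Theorem~\ref{thm:main} applies to every slope greater than $3$, so this bound is sharp.
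\end{example}

\end{document}
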